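\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{Covering graphs with disjoint paths in few passes and in sublinear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The traveling salesman problem with distances one and two amounts to covering a graph with few disjoint paths. The best approximation ratio in the literature is $11/10+\eps$, but streaming algorithms have reached only $9/7+\eps$. We close this gap. A deterministic algorithm attains $11/10+\eps$ with a constant number of passes, linear space and linear time, and it raises the streaming ratio for maximum path cover from $5/7-\eps$ to $9/10-\eps$. The length of a shortest tour can also be estimated within $11/10+\eps$ in time $O(n^{2-\delta})$.

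\noindent{\bf AMS subject class:} 05C38, 05C85, 68W25
\end{abstract}

\section{Introduction}

A {\em path cover} splits the vertices of a graph $G$ into paths. If $G$ has $n$ vertices and $p(G)$ is the least possible number of paths, then a {\em maximum path cover} has $n-p(G)$ edges. Give length $1$ to the edges of $G$ and length $2$ to all other pairs, and let $\tau(G)$ be the length of a shortest tour. Computing $\tau(G)$ is the {\em $(1,2)$-TSP}. We have $\tau(G)=n+p(G)$ unless $G$ is hamiltonian.

Reed~\cite{R96} covered connected $3$-regular graphs with $\lceil n/9\rceil$ paths, and Yu~\cite{Y18} showed that $n/10$ paths suffice in the $2$-connected case when $n\ge 10$. Yu chooses a cover by a list of tie-breaking rules, reroutes it at its endpoints, and moves weights to show that the paths have ten vertices on average. For general graphs one asks for approximation algorithms. Papadimitriou and Yannakakis~\cite{PY93} obtained the ratio $7/6$ for the $(1,2)$-TSP. Berman and Karpinski~\cite{BK06} obtained $8/7$, which was later reached in time $O(n^3)$ in~\cite{AMP18}. Very recently, Zhong~\cite{Z26} proved that $k$-Opt local search has ratio $11/10+O(1/\log k)$, matching the lower bound in~\cite{Z20}. This gives the ratio $11/10+\eps$ in time $n^{2^{O(1/\eps)}}$.

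Much less is known when the graph is too large to store or to read. In the {\em semi-streaming model}, an algorithm makes a few passes over the edges, in arbitrary order, with memory for about $n$ of them. Alipour, Farokhnejad and M\"omke~\cite{AFM25} obtained in this model the ratios $2/3-\eps$ for maximum path cover and $4/3+\eps$ for the $(1,2)$-TSP, the latter up to a term $O(1/n)$. Alipour and Nowzari~\cite{AN26} improved them to $5/7-\eps$ and $9/7+\eps$. In the {\em query model}, an algorithm asks whether chosen pairs are adjacent. Chen, Kannan and Khanna~\cite{CKK20} estimated $\tau(G)$ within $13/8+\eps$ in sublinear time, and showed that some ratio above $1$ requires $\Omega(n^2)$ queries. The ratio $3/2+\eps$ was reached in~\cite{BRRS24}, and further improvements are in~\cite{AN26}.

These results leave open whether the two models must lose against polynomial-time local search. We know of no earlier algorithm in either model that reaches even $7/6$. We show that nothing need be lost.

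\begin{thm}\label{main}
For every $\eps>0$ there is a deterministic algorithm that, given a graph $G$ with $n$ vertices and $m$ edges, finds a path cover with at least $(9/10-\eps)(n-p(G))$ edges and a tour of length at most $(11/10+\eps)\tau(G)$. It makes $2^{\poly(1/\eps)}$ passes over the edges, stores $O_\eps(n)$ words, and runs in time $O_\eps(n+m)$.
\end{thm}

\begin{thm}\label{sub}
For every $\eps>0$ there are $\delta>0$ and a randomized algorithm in the query model that runs in time $O(n^{2-\delta})$ and, with probability at least $1-\eps$, outputs numbers $\tilde f$ and $\tilde\tau$ with
\[
\tfrac9{10}(n-p(G))-\eps n\le \tilde f\le n-p(G),\qquad \tau(G)\le\tilde\tau\le \left(\tfrac{11}{10}+\eps\right)\tau(G).
\]
\end{thm}

For $g\ge3$, a {\em $g$-cover} of $G$ is a spanning subgraph with maximum degree at most $2$ and no cycle of length at most $g$. Let $c_g(G)$ be the largest number of edges in one. For $g=3$ and $g=4$ these are the triangle-free and the $C_{\le4}$-free $2$-matchings. Local search gives approximation schemes for them, by Bosch-Calvo, Grandoni and Jabal Ameli~\cite{BGJ23} and by Noguchi and Terao~\cite{NT26}, with an exponent of $n$ that grows with $1/\eps$. Our proof covers these problems too.

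\begin{thm}\label{short}
Let $g\in\{3,4\}$ and $\eps>0$. A $g$-cover with at least $(1-\eps)c_g(G)$ edges can be found with the resources of Theorem~\ref{main}, and $c_g(G)$ can be estimated within $\eps n$ with the resources and success probability of Theorem~\ref{sub}.
\end{thm}

We do not improve the polynomial-time ratio $11/10$. What is new is that it holds in these models and in linear time. Our dependence on $\eps$ is much worse than that of the matching-based streaming algorithms above.

We identify a spanning subgraph with its edge set, and $V(M)$ is the set of endpoints of the edges in $M$. Two edge sets {\em agree on} a vertex set $Z$ if they have the same edges at every vertex of $Z$. For a $g$-cover $F$ and $X\subseteq V(G)$, the {\em zone} $Z_F(X)$ consists of the vertices at distance at most $g$ from $X$ in $F$. Thus $|Z_F(X)|\le 3g|X|$. We write $Z_F(M)$ for $Z_F(V(M))$. Put $\alpha_g=1$ for $g\le4$ and $\alpha_g=9/10$ for $g\ge5$. Constants hidden by $O(\cdot)$ may depend on $g$ and $\eps$.

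\section{Sketch of the proof of Theorem~\ref{main}}

A $g$-cover with large $g$ is almost a path cover, so we work with $g$-covers. The algorithm holds a cover $F$ and enlarges it by $\Omega(n)$ edges in each phase.

We first show that a poor cover has linearly many small improvements. Here we follow Yu's scheme, with tie-breaking rules that refer to an optimal cover $H$. We reroute $F$ at its endpoints so that it shares more edges with $H$. When this is no longer possible, a path that is short of edges at both ends has at least ten vertices. Hence a poor cover must gain many edges along the way, and each gain depends on boundedly many earlier reroutings. The ratios $\alpha_g$ and the existence of one bounded improvement are due to Zhong~\cite{Z26} for tours and to Noguchi and Terao~\cite{NT26} for $g=4$. We give a full proof in Section~\ref{reroute} because we need many improvements that are far apart. The rotation used there is P\'osa's~\cite{P76}, and bounding chains of dependent steps is familiar from local algorithms~\cite{NO08}.

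The main difficulty is to find these improvements. They are not just augmenting paths, as they are for matchings~\cite{M05}, and a pattern containing cycles can be hard to detect in a stream. So we do not search for them. We keep a stored graph $S$ of bounded degree, and cut each improvement at its unstored edges into {\em pieces} with loose ends, called {\em ports}. Pieces can be listed from $S$ alone. In Section~\ref{pieces} we show that ports may be rejoined in any way that respects certain labels, without creating a short cycle.

In Section~\ref{weights} we put weights on the vertices. An unstored edge pays the weights of its ends, and a piece collects the weights of its ports. These payments cancel on a real improvement, so greedy choices of edges and pieces always make a profit. We raise the weight where edges outnumber ports and lower it where ports outnumber edges, until the two balance. This is online gradient descent~\cite{Zi03}, in the spirit of the primal-dual streaming algorithms of Ahn and Guha~\cite{AG13}. Each step uses new edges, so in the end most ports have many possible partners. A sparse random sample of the pieces can then be matched up with almost no loss. A similar rounding of edges with small fractional value is used for stochastic matching~\cite{BDH20}.

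Apart from greedy matchings, every step is local in $S$. We use this in Section~\ref{sublinear} to prove Theorem~\ref{sub}.

\section{Rerouted covers and their basic properties}\label{reroute}

Fix $g\ge 3$ and $0<\eps<1$.

\begin{lem}\label{local}
Let $F$ be a $g$-cover and $M\subseteq E(G)$.
\begin{enumerate}[(1)]
\item If $F\sd M$ agrees on $Z_F(M)$ with some $g$-cover, then $F\sd M$ is a $g$-cover.
\item If $F\sd M$ and $F'$ are $g$-covers and $F'$ agrees with $F$ on $Z_F(M)$, then $F'\sd M$ is a $g$-cover.
\item If $M_1,\dots,M_r$ have pairwise disjoint zones and every $F\sd M_i$ is a $g$-cover, then so is $F\sd(M_1\cup\dots\cup M_r)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Degrees change only in $V(M)$, where they are at most $2$ by assumption. A cycle of length at most $g$ in $F\sd M$ uses an edge of $M$. Each of its vertices is joined to $V(M)$ by a subpath of the cycle that lies in $F$. So its vertices lie in $Z_F(M)$, and the cycle belongs to the given $g$-cover, a contradiction.

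For (2), note that $Z_{F'}(M)=Z_F(M)$ and that $F'\sd M$ agrees with $F\sd M$ on this set, and apply (1). Statement (3) follows from (2) by induction on $r$.
\end{proof}

Let $H$ be a $g$-cover with $c_g(G)$ edges. For a $g$-cover $F$, call the edges of $F\cap H$ {\em black}, those of $F-H$ {\em red}, and those of $H-F$ {\em blue}. A vertex $v$ is {\em needy} if $d_F(v)<d_H(v)$. Then $v$ meets a blue edge, and it is the end $v_0$ of a path component $P=v_0v_1\ldots v_\ell$ of $F$, where $\ell\ge0$. A blue edge $v_0v_i$ is {\em blocked} at $v$ if $2\le i<\min\{\ell,g\}$, the edge $v_{i-1}v_i$ is black, and $v_iv_{i+1}$ is red.

We prefer covers with more black edges, and then covers with a smaller number $b(F)$ of needy vertices that meet a black edge. So we put
\[
\psi(F)=5|F\cap H|-b(F),\qquad -n\le\psi(F)\le 5n .
\]
There are three kinds of {\em moves} at a needy vertex $v$.
\begin{enumerate}[(i)]
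\item {\em Shift.} Let $vu$ be a blue edge that is not blocked at $v$. Add $vu$. If $d_F(u)=2$, delete a red edge at $u$, choosing $v_{i-1}v_i$ when $u=v_i$ with $i<g$. If $u=v_\ell$ and $\ell<g$, delete a red edge of $P$. Otherwise delete nothing.
\item {\em Rotation.} If $v_0v_1$ is black and $v_0v_3$ is blocked at $v$, add $v_0v_3$ and delete $v_2v_3$.
\item {\em Crossing.} Suppose that $\ell\le 8$, that $v_\ell$ is needy, and that $v_0v_j$ and $v_\ell v_i$ are blocked at $v_0$ and $v_\ell$, respectively, with $i<j$. Add these two edges, and delete $v_jv_{j+1}$ and $v_{i-1}v_i$.
\end{enumerate}
We identify a move with the set of at most four edges that it changes.

\begin{lem}\label{moves}
The moves are well defined. Each turns $F$ into a $g$-cover with $|F|$ or $|F|+1$ edges and increases $\psi$.
\end{lem}

\begin{proof}
Consider a shift. If $d_F(u)=2$, then $u$ meets a red edge, since one of its at most two edges in $H$ is $vu$. If moreover $u=v_i$ with $i<g$, then $v_{i-1}v_i$ is red, or $vu$ would be blocked. If $u=v_\ell$ and $\ell<g$, then the cycle $P+vu$ is not contained in $H$, so $P$ has a red edge. The only possible new cycle is $v_0\ldots v_iv_0$ with $u=v_i$, and we delete one of its edges whenever $i<g$. We gain a black edge and $b$ grows by at most $4$.

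For a rotation we have $g\ge4$, and $v_0v_1,v_2v_3,v_0v_3\in H$, so $v_1v_2$ is red. The path $P$ becomes $v_2v_1v_0v_3\ldots v_\ell$, and the number of black edges is unchanged. Now $v_0$ is not needy and the new end $v_2$ meets no black edge, so $b$ drops by $1$.

A crossing turns $P$ into the path $v_{i-1}\ldots v_0v_jv_{j-1}\ldots v_iv_\ell v_{\ell-1}\ldots v_{j+1}$. It replaces two red edges by two edges of $H$, and $b$ grows by at most $8$.
\end{proof}

A needy vertex is {\em stuck} if there is no move at it, and {\em free} otherwise.

\begin{lem}\label{ten}
If a $g$-cover $F$ has $r$ free vertices, then $|F|\ge\alpha_g|H|-r$.
\end{lem}

\begin{proof}
Let $v$ be stuck. All blue edges at $v$ are blocked, so $d_F(v)=1$ and $d_H(v)=2$. We claim that some blocked edge $v_0v_j$ has $j\ge4$. If $v_0v_1$ is red, then there are two blocked edges $v_0v_i$ and $v_0v_j$ with $2\le i<j$. As $v_iv_{i+1}$ is red and $v_{j-1}v_j$ is black, $j\ge i+2\ge4$. Now let $v_0v_1$ be black and $v_0v_j$ blocked. Then $j\ne2$, as $H$ has no triangle, and $j\ne3$, as there is no rotation. This proves the claim. In particular, $g\ge5$ and $\ell\ge5$.

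Suppose that $v_\ell$ is stuck too. Then it has a blocked edge $v_\ell v_i$ with $i\le\ell-4$, and $v_{i-1}v_i$ is red. So $i\ne j$. If $\ell\le8$, then $i<j$ and there is a crossing. Thus a path with two stuck ends has at least ten vertices.

Give each edge of $F$ a weight of $2$. We have shown that every path can pay $9$ to each of its stuck ends. So the number $s$ of stuck vertices is at most $2|F|/9$, and $s=0$ if $g\le4$. Comparing degree sums gives $2(|H|-|F|)\le s+2r$, and the lemma follows.
\end{proof}

Call $F$ {\em poor} if $|F|\le\alpha_gc_g(G)-2\eps n$. An {\em improvement} of $F$ is an edge set $M$ such that $F\sd M$ is a $g$-cover with more edges than $F$.

\begin{lem}\label{many}
There is an integer $k\le 2^{\poly(g/\eps)}$, depending only on $g$ and $\eps$, such that every poor $g$-cover has at least $n/k$ improvements with pairwise disjoint zones and at most $k$ edges each.
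\end{lem}

\begin{proof}
Starting from a poor cover $F$, we reroute in rounds, and stop when at most $\eps n$ vertices are free. In a round, choose one move at each free vertex, and take its zone in the current cover. This zone has at most $24g$ vertices. The zone of a move at $v$ lies within distance $4g$, in the current cover, of $v$ or of a neighbor of $v$ in $H$. So each vertex lies in at most $3(8g+1)\le27g$ of the zones. A maximal subfamily with pairwise disjoint zones therefore has more than $\eps n/(700g^2)$ moves. Perform these moves. By Lemma~\ref{local}(3) the result is a $g$-cover, and the increases of $\psi$ add up. Hence we stop after at most $T=\lceil4200g^2/\eps\rceil$ rounds. By Lemma~\ref{ten}, the last cover has at least $|F|+\eps n$ edges. So at least $\eps n$ of the performed moves are {\em gaining}, that is, they add an edge and delete none.

Say that a performed move {\em precedes} another if it belongs to an earlier round and their zones meet. The {\em cone} of a move is the smallest set that contains it and is closed under taking predecessors. A zone meets at most $24g$ zones of any other round. Going through the rounds one at a time, we see that each cone has at most $c=(1+24g)^T$ moves, and that each move lies in at most $c$ cones.

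Take a gaining move and apply to $F$ only the moves of its cone, in their original order. When we reach one of them, all moves of earlier rounds that change an edge at a vertex of its zone have been applied, and no other move of its round changes such an edge. So on its zone the present cover agrees with the cover at the start of its round. By Lemma~\ref{local}(2), the move again yields a $g$-cover, and it changes the number of edges by the same amount. The net change is thus an improvement of $F$ with at most $4c$ edges.

A vertex is touched by at most $T$ moves, and hence by at most $Tc$ of these improvements. So it lies in at most $3gTc$ of their zones in $F$. Each such zone has at most $24gc$ vertices. A maximal subfamily with disjoint zones has at least $\eps n/(72g^2Tc^2)$ members, and we take $k=\lceil72g^2Tc^2/\eps\rceil$.
\end{proof}

\section{Properties of pieces and ports}\label{pieces}

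From now on $k$ is as in Lemma~\ref{many}. Let $F$ be a $g$-cover and let $F\subseteq S\subseteq E(G)$. The edges of $S$ are called {\em stored}.

\begin{definition}
A {\em piece} is a pair $\pi=(M,U)$, where $M\subseteq S$ and $U$ is a multiset of vertices, such that
\begin{enumerate}[(a)]
\item $1\le|M|+|U|\le2k$ and $F\sd M$ is a $g$-cover;
\item each vertex $v$ occurs in $U$ at most $2-d_{F\sd M}(v)$ times;
\item the zone $Z(\pi)=Z_F(V(M)\cup U)$ induces a connected subgraph of $S$.
\end{enumerate}
The elements of $U$ are the {\em ports} of $\pi$, and its {\em gain} is $\gamma(\pi)=|F\sd M|-|F|$.
\end{definition}

The gain may be negative. The gain of a family of pieces is the sum of their gains. A zone has at most $z=12gk$ vertices. If $S$ has bounded degree, then by (c) every vertex lies in the zones of $O(1)$ pieces. Only the edges of $S$ at the vertices of a zone are needed to check (a)--(c), as in the proof of Lemma~\ref{local}(1). So all pieces can be listed in time $O(n)$.

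\begin{lem}\label{cut}
If $F$ is poor, then there are a family $\Q$ of pieces with pairwise disjoint zones and a set $X$ of unstored edges with maximum degree at most $2$, such that the pieces in $\Q$ have exactly $d_X(v)$ ports at each vertex $v$, and $\gamma(\Q)+|X|\ge n/k$.
\end{lem}

\begin{proof}
Let $M$ be one of the improvements in Lemma~\ref{many}. The edges of $M-S$ are not in $F$, and we put them into $X$. The set $J=F\sd(M\cap S)$ is a subgraph of $F\sd M$, so it is a $g$-cover. Let $C$ be the vertex set of a component of $S[Z_F(M)]$. Let $M_C$ consist of the edges of $M\cap S$ inside $C$, and let $U_C$ contain each $v\in C$ exactly $d_{M-S}(v)$ times.

The zone of a single vertex is connected in $F$, so $Z_F(V(M_C)\cup U_C)=C$. The sets $F\sd M_C$ and $J$ agree on $C$, so $F\sd M_C$ is a $g$-cover by Lemma~\ref{local}(1). For $v\in C$ we have $d_{F\sd M_C}(v)+d_{M-S}(v)=d_{F\sd M}(v)\le2$. Thus $(M_C,U_C)$ is a piece, and we put it into $\Q$. The gains of these pieces and $|M-S|$ add up to $|F\sd M|-|F|\ge1$. Do this for each improvement. Their zones are disjoint, so the lemma follows.
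\end{proof}

Two ports of a piece $(M,U)$ are {\em linked} if they are joined in $F\sd M$ by a path with at most $g$ edges, possibly with none. By (b), each port is linked to at most one other. Put $L=2g+2$. A {\em labeling} of the piece assigns an element of $\mathbb Z_L$ to each port, so that linked ports get labels of the form $\{2h,2h+1\}$. Two ports are {\em compatible} if their labels have the form $\{2h+1,2h+2\}$.

\begin{lem}\label{glue}
Let $\Q$ be a family of labeled pieces with pairwise disjoint zones. Let $Y$ be a matching on their ports, in which matched ports are compatible and lie at adjacent vertices of $G$. Apply all the pieces to $F$ and add the edges of $G$ given by $Y$. The result is a $g$-cover with $|F|+\gamma(\Q)+|Y|$ edges.
\end{lem}

\begin{proof}
Applying the pieces gives a $g$-cover $F^*$ by Lemma~\ref{local}(3). For each $\pi=(M,U)\in\Q$, it agrees with $F\sd M$ on $Z(\pi)$. Regard $F^*+Y$ as a multigraph. Its degrees are at most $2$ by (b). Suppose that it has a cycle of length at most $g$, possibly of length $2$. The cycle uses an edge of $Y$. Deleting its edges from $Y$ leaves paths of $F^*$, each with fewer than $g$ edges and each joining two ports.

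Follow such a path from a port of $\pi=(M,U)$. As long as we are in $Z(\pi)$, the next edge lies in $M$ or in $F$. So after $i$ steps we are within distance $i$ of $V(M)\cup U$ in $F$, and we never leave $Z(\pi)$. Hence the two ports of the path belong to $\pi$ and are linked.

Around the cycle, then, consecutive ports are alternately linked and compatible. Their labels change by $+1$ at every step, or by $-1$ at every step. So the cycle has at least $L/2>g$ edges from $Y$, a contradiction. In particular, no edge is repeated.
\end{proof}

\section{Weights on vertices}\label{weights}

We use the parameters
\[
\beta=\frac1{2kz},\qquad\theta=\frac\beta{16},\qquad\rho=\theta\beta,\qquad K=\frac{2kL}{\rho\theta^4},\qquad\lambda=\frac\rho K .
\]
Note that $1/\theta$ and $K$ are integers and $K\ge\theta^{-2}$.

A {\em phase} starts with a $g$-cover $F$, with $S=F$, and with weight $w(v)=0$ at each vertex. The {\em profits} of an unstored edge and of a piece are
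\[
\pr(uv)=1-w(u)-w(v),\qquad \pr(M,U)=\gamma(M,U)+\sum_{v\in U}w(v).
\]
The profit of a set is the sum of the profits of its members. A matching $N$ of unstored edges of positive profit is {\em almost greedy} if
\begin{equation}\label{greedy}
\pr(N)\ge\tfrac14\pr(X)-\beta n
\end{equation}
for every set $X$ of unstored edges of positive profit with maximum degree at most $2$. The greedy matching, formed in nonincreasing order of profit, has this property. Indeed, each edge of $X$ meets a chosen edge of at least the same profit, and a chosen edge meets at most four edges of $X$.

For $t=1,\dots,K$ we do the following.
\begin{enumerate}[(1)]
\item Scan the pieces of positive profit in nonincreasing order of profit, and keep each piece whose zone avoids the zones already kept. Call the resulting family $\A_t$.
\item Find an almost greedy matching $N_t$ and add it to $S$.
\item Let $\sigma_t(v)\le2$ be the number of ports of $\A_t$ at $v$. Put $a_t(v)=d_{N_t}(v)-\sigma_t(v)$, and apply the following rule.
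\end{enumerate}
\begin{quote}
{\bf Rule to change weights:} Replace each $w(v)$ by $\max\{0,\,w(v)+\theta a_t(v)\}$.
\end{quote}

The weights are multiples of $\theta$. A weight rises only at an end of an edge of positive profit, so it never exceeds $1$. The matchings $N_t$ are edge-disjoint, and $S$ has maximum degree at most $K+2$.

Let $\A$ be the disjoint union of the families $\A_t$, so that repeated pieces count as different, and let $\sigma(v)=\sum_t\sigma_t(v)$. Each vertex lies in at most $K$ zones of $\A$. Thus $\A$ has at most $Kn$ pieces and at most $2Kn$ ports. Put $N_0=N_1\cup\dots\cup N_K$. Each vertex with $\sigma(v)<\theta K$ marks all its edges in $N_0$, and every other vertex marks $\max\{0,d_{N_0}(v)-\sigma(v)\}$ of them. Let $N$ be the set of unmarked edges. Then $|N|\le Kn/2$, and
\begin{equation}\label{spread}
\sigma(v)\ge\theta K\quad\text{and}\quad d_N(v)\le\sigma(v)\qquad\text{for all }v\in V(N).
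\end{equation}

\begin{lem}\label{balance}
If $F$ is poor, then $\gamma(\A)+|N|\ge12\theta Kn$.
\end{lem}

\begin{proof}
Fix $t$, let $w_t$ be the weights at the start of step $t$, and take $\Q$ and $X$ from Lemma~\ref{cut} for the set $S$ at that time. The weights cancel, so $\pr(\Q)+\pr(X)=\gamma(\Q)+|X|\ge n/k$. Drop from $\Q$ and $X$ the members whose profit is not positive. This does not decrease the left side.

The zone of each remaining piece of $\Q$ meets the zone of a piece of $\A_t$ with at least the same profit. A zone of $\A_t$ meets at most $z$ zones of $\Q$. So $\pr(\A_t)\ge\pr(\Q)/z$. Together with \eqref{greedy} and $z\ge4$, this gives $\pr(\A_t)+\pr(N_t)\ge n/(kz)-\beta n=\beta n$. That is,
\begin{equation}\label{step}
\gamma(\A_t)+|N_t|\ge\beta n+\sum_vw_t(v)a_t(v).
\end{equation}
Since $|a_t(v)|\le2$, the rule gives $w_{t+1}(v)^2\le w_t(v)^2+2\theta w_t(v)a_t(v)+4\theta^2$. Summing over $t$, we get $\sum_tw_t(v)a_t(v)\ge-2\theta K$. Hence \eqref{step} yields
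\[
\gamma(\A)+|N_0|\ge(\beta-2\theta)Kn=14\theta Kn.
\]
The rule also gives $\theta a_t(v)\le w_{t+1}(v)-w_t(v)$, so $d_{N_0}(v)-\sigma(v)=\sum_ta_t(v)\le1/\theta$. Therefore each vertex marks at most $\theta K+1/\theta\le2\theta K$ edges.
\end{proof}

We finish the phase as follows. {\em Select} each piece of $\A$ with probability $\lambda$ and give it a uniformly random labeling, all independently. The label of each port is then uniform in $\mathbb Z_L$. Form a graph $B$ on the ports of the selected pieces. Two ports are adjacent in $B$ if they belong to different pieces, are compatible, and lie at the two ends of an edge of $N$. The graph $B$ has bounded degree, and it is bipartite by the parity of the labels.

Find a matching $Y$ in $B$ with no augmenting path of length less than $2/\theta$. This takes $1/\theta$ rounds of the algorithm of Hopcroft and Karp~\cite{HK73}, and $Y$ has at least $1-\theta$ times the maximum size. A selected piece {\em clashes} if its zone meets the zone of another selected piece. Discard all pieces that clash, with the edges of $Y$ at their ports. Lemma~\ref{glue} turns what remains into a $g$-cover $F'$.

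\begin{lem}\label{round}
If $F$ is poor, then $\E|F'|\ge|F|+7\theta\rho n$. Moreover, selections and labelings for which $|F'|\ge|F|+7\theta\rho n$ can be found deterministically in time $O(n)$.
\end{lem}

\begin{proof}
Give an edge of $B$ between ports at $u$ and $v$ the value $L/(\lambda\sigma(u)\sigma(v))$. Let $W$ be the total value, let $W_s$ be the total value at a port $s$, and let $D=\sum_s\max\{0,W_s-1\}$. Reducing the values by at most $D$ in total gives a fractional matching. As $B$ is bipartite, it has a matching of size at least $W-D$. Let $\Gamma$ be the gain of the selected pieces, $I$ the number of their ports, and $C$ the number of pieces that clash. Then $|Y|\ge W-D-\theta I/2$. Discarding a piece $(M,U)$ costs at most $|M|+|U|\le2k$. Hence
\begin{equation}\label{phi}
|F'|-|F|\ge\Phi:=\Gamma+W-D-\theta I/2-2kC .
\end{equation}
We estimate the five terms, recalling that $\lambda K=\rho$.

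Clearly $\E\Gamma=\lambda\gamma(\A)$ and $\E I\le2\rho n$. The zone of a piece meets at most $zK$ other zones, so $\E C\le Kn\cdot\lambda\cdot zK\lambda=z\rho^2n$. Thus $2k\,\E C\le\theta\rho n$.

For $uv\in N$, at least $\sigma(u)(\sigma(v)-2)$ pairs of ports at $u$ and $v$ belong to different pieces. Each such pair is an edge of $B$ with probability $\lambda^2/L$. By \eqref{spread},
\[
\E W\ge\lambda|N|\Bigl(1-\frac2{\theta K}\Bigr)\ge\lambda|N|-\theta\rho n .
\]

Finally, let $s$ be a port at $u\in V(N)$. Condition on its piece being selected and on its label. Then $W_s$ is a sum of independent nonnegative contributions, one from each other piece. Its mean is at most
\[
\sum_{v:\,uv\in N}\sigma(v)\cdot\frac\lambda L\cdot\frac L{\lambda\sigma(u)\sigma(v)}=\frac{d_N(u)}{\sigma(u)}\le1 .
\]
A piece has at most $2k$ ports, so by \eqref{spread} each contribution is at most $2kL/(\lambda\theta^2K^2)=\theta^2$. Therefore $W_s$ has variance at most $\theta^2$, and $\E\max\{0,W_s-1\}\le\theta$. Ports outside $V(N)$ have $W_s=0$. Summing over all ports gives $\E D\le2Kn\lambda\theta=2\theta\rho n$.

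Altogether, $\E\Phi\ge\lambda(\gamma(\A)+|N|)-5\theta\rho n\ge7\theta\rho n$ by Lemma~\ref{balance}.

The quantity $\Phi$ is a sum of $O(n)$ terms. Each term depends on the choices made for $O(1)$ pieces, and each piece has $O(1)$ choices and affects $O(1)$ terms. So we can fix the choices one piece at a time, in constant time each, without decreasing the conditional expectation of $\Phi$. The second statement now follows from \eqref{phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and of the first part of Theorem~\ref{short}]
Start with $F=\emptyset$ and run $1/(\theta\rho)$ phases with the deterministic choices of Lemma~\ref{round}. After each phase, replace $F$ by $F'$ if $F'$ is larger. As $|F|\le n$, the last cover is not poor. The input is read only to find the matchings $N_t$. We use the greedy matching, with one pass for each of the $1/\theta$ positive profits. Everything else takes time and space $O(n)$ per phase. So we make $K/(\theta^2\rho)\le2^{\poly(g/\eps)}$ passes and use time $O(n+m)$.

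Next we remove the additive error. In one pass, find a maximal matching. Let $\mu$ be its size and $V_0$ its vertex set. Every edge meets $V_0$, so $\mu\le c_g(G)\le4\mu$, and we may assume that $\mu>0$. Put $\Delta=\lceil8/\eps\rceil+1$. In a second pass, on reading an edge $uv$ with $u\in V_0$ and $v\notin V_0$, assign $v$ to $u$ if $v$ is unassigned and $u$ has fewer than $\Delta$ assigned vertices. Let $G'$ be induced by $V_0$ and the assigned vertices. It has at most $22\mu/\eps$ vertices.

Let $H$ be a largest $g$-cover of $G$. If $u\in V_0$ has an edge of $H$ that leaves $G'$, then $u$ has $\Delta$ assigned vertices. The edges of $H$ meet at most $4\mu$ assigned vertices. So all but at most $4\mu/(\Delta-1)\le\eps\mu/2$ such vertices $u$ have two assigned vertices that meet no edge of $H$. At these $u$, replace the edges that leave $G'$ by pendant edges to those two vertices. At the remaining $u$, delete the edges that leave $G'$. This shows that $c_g(G')\ge c_g(G)-\eps\mu$. Running the algorithm on $G'$ with $\eps^2/44$ in place of $\eps$, we get a $g$-cover of $G$ with at least $(\alpha_g-2\eps)c_g(G)$ edges. For $g\le4$, this is the first part of Theorem~\ref{short}, after rescaling $\eps$.

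Now let $g=\max\{5,\lceil1/\eps\rceil\}$. If $n\le g$, we store $G$ and solve both problems exactly. Otherwise, delete one edge from each cycle of our $g$-cover. We get a path cover with $f\ge(9/10-3\eps)c_g(G)$ edges, and $c_g(G)\ge n-p(G)$. Since $n>g$, the edges of length $1$ in a shortest tour form a $g$-cover, so $2n-\tau(G)\le c_g(G)\le n$. Joining our paths in any order gives a tour of length at most
\begin{equation}\label{tour}
2n-f\le2n-\tfrac9{10}\bigl(2n-\tau(G)\bigr)+3\eps n\le\left(\tfrac{11}{10}+3\eps\right)\tau(G),
\end{equation}
because $\tau(G)\ge n$. Rescaling $\eps$ completes the proof.
\end{proof}

\section{Covers in sublinear time}\label{sublinear}

An {\em oracle} for a vertex set, a weight function, an edge set of bounded degree or a family of pieces takes a vertex and returns the part of the object at that vertex. We use two known results. The first is the oracle for matchings in induced subgraphs of Bhattacharya, Kiss and Saranurak. Here $\tilde O$ hides powers of $\log n$ and constants.

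\begin{thm}[\cite{BKS23}]\label{bks}
For every $\delta_1>0$ there is $\delta_2>0$ such that the following holds with high probability for each fixed $0<a\le1/5$. Suppose we have adjacency queries to an $n$-vertex graph $G'$, and an oracle with query time $t\ge n$ for a vertex set $A$. In time $\tilde O(tn^{1-a})$ we can either report failure or construct an oracle, with query time $\tilde O(tn^{4a})$, for a matching of $G'[A]$ with at least $\delta_2n$ edges. Failure is not reported if $G'[A]$ has a matching with $\delta_1n$ edges.
\end{thm}

\begin{thm}[\cite{L92}]\label{linial}
Every graph of bounded degree with distinct $O(\log n)$-bit vertex names has a maximal independent set, in which the membership of each vertex can be computed from its neighborhood of radius $O(\log^*n)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{sub} and of the second part of Theorem~\ref{short}]
We run $R=\lceil1/(\theta\rho\eps)\rceil$ phases on $G$, with random selections and labelings, and represent every object by an oracle. We may assume that $n$ is large.

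{\bf Local steps.} For each of the $O(1)$ possible profits, the choice of pieces in step (1) is a maximal independent set in a graph of bounded degree. So is a maximal family of disjoint shortest augmenting paths in each round of the construction of $Y$. We take these sets from Theorem~\ref{linial}. The weights, marks, links and clashes depend on bounded neighborhoods in $S$. A piece of $\A_t$ is identified by $t$ and the least vertex of its zone, so the random choices can be drawn in advance in time $O(n)$. Hence, in every step other than finding $N_t$, a query to the new oracle takes $2^{O(\log^*n)}=n^{o(1)}$ queries to earlier oracles.

{\bf Finding $N_t$.} Go through the at most $\theta^{-2}$ pairs $(x,y)$ of weights with $x+y<1$, in nondecreasing order of $x+y$. Let $G_{x,y}$ consist of the unstored edges that join two vertices not yet covered by $N_t$, with weights $x$ and $y$.

In one {\em trial}, split $V(G)$ uniformly at random into three sets $V_1,V_2,V_3$. Let $G'$ consist of the edges of $G$ between $V_1$ and $V_2$. Let $A$ consist of the uncovered vertices of weight $x$ in $V_1$ and of weight $y$ in $V_2$ whose neighbors in $S$ all lie in $V_3$. Then $G'[A]\subseteq G_{x,y}$, and each edge of $G_{x,y}$ lies in $G'[A]$ with probability at least $3^{-2K-6}$. Apply Theorem~\ref{bks} with $\delta_1=\beta\theta^23^{-2K-6}/2$, and add the matching it returns, if any, to $N_t$.

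While $G_{x,y}$ has a matching with $\beta\theta^2n$ edges, the expected number of them in $G'[A]$ is at least $2\delta_1n$. So with probability at least $\delta_1$ there are at least $\delta_1n$ of them, and then with high probability the trial adds $\delta_2n$ edges. This can happen at most $1/\delta_2$ times. Thus, after $O(1)$ trials, $G_{x,y}$ has no matching with $\beta\theta^2n$ edges, except with an arbitrarily small constant probability.

Suppose that this holds for all pairs, and let $X$ be as in \eqref{greedy}. As $X$ is a union of three matchings, all but at most $3\beta n$ of its edges meet an edge of $N_t$ of at least the same profit. Profits of edges are at most $1$, so $N_t$ is almost greedy.

{\bf The output.} After each phase, estimate $|F'|-|F|$ within $\theta\rho n$ by sampling the degrees of $O(1)$ vertices. Replace $F$ by $F'$ if the estimate exceeds $\theta\rho n$. At the end, estimate $|F|$ within $\eps n$ in the same way.

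We can make the total probability that some oracle, matching or estimate is faulty at most $\eps/2$. Couple the algorithm with an ideal run in which each faulty object is replaced by a correct one. In the ideal run $F$ never shrinks, and by Lemma~\ref{round} a phase with poor $F$ gains at least $5\theta\rho n$ edges in expectation. If the last cover is poor, then so were all earlier ones. As $|F|\le n$, this has probability at most $1/(5\theta\rho R)\le\eps/5$. So with probability at least $1-\eps$ we obtain a $g$-cover $F$ and a number $f_0$ with
\[
|F|>\alpha_gc_g(G)-2\eps n,\qquad\bigl|f_0-|F|\bigr|\le\eps n .
\]
For $g\le4$, the number $f_0$ is within $3\eps n$ of $c_g(G)$. For $g=\max\{5,\lceil1/\eps\rceil\}$, put $\tilde f=f_0-2\eps n$ and $\tilde\tau=2n-\tilde f$. The cover $F$ has at most $\eps n$ cycles, so $\frac9{10}c_g(G)-5\eps n\le\tilde f\le n-p(G)$. As in \eqref{tour}, $\tau(G)\le\tilde\tau\le(11/10+5\eps)\tau(G)$.

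{\bf The running time.} We call Theorem~\ref{bks} some number $J=O(1)$ of times. Use $a_j=10^{j-J-1}$ in the $j$th call. By induction, every oracle available before that call has query time at most
\[
n^{1+4(a_1+\dots+a_{j-1})+o(1)}=O\bigl(n^{1+a_j/2}\bigr).
\]
So the call takes time $\tilde O(n^{2-a_j/2})$. All oracles have query time $O(n^{3/2})$, and the estimates use $O(1)$ queries. The total time is $O(n^{2-a_1/3})$. Rescaling $\eps$ completes the proof.
\end{proof}

\end{document}
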